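# A short proof of Odell's theorem on quotients of spaces with shrinking unconditional bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Odell's theorem that, in a quotient of a Banach space with a shrinking unconditional finite dimensional decomposition, each normalized weakly null sequence contains an unconditional subsequence. The subsequence comes from one application of Mazur's theorem to a sequence of finite rank operators. The same construction shows that quotients of the Schreier space are $c_0$-saturated.

## §0. Introduction

A Banach space has *property (WU)* when each normalized weakly null sequence in it contains an unconditional basic subsequence. Maurey and Rosenthal [MR] showed that this can fail. Johnson [J] established it for quotients of a space with a shrinking unconditional finite dimensional decomposition (f.d.d.), provided that the quotient map is an isomorphism on no copy of $c_0$. Odell [O] removed that proviso, and our purpose is to give a simpler proof of his result.

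**Theorem A** (Odell). *If $X$ has a shrinking unconditional f.d.d. and $Y$ is a quotient of $X$, then $Y$ has property (WU). If the f.d.d. is $K$-unconditional and $Y$ carries the quotient norm, then for any $\varepsilon>0$ the subsequences can be chosen $(K+\varepsilon)$-unconditional.*

The proof in [O] uses Zippin's embedding theorem, the Johnson–Zippin blocking technique, spreading models and a long series of perturbation estimates. Theorem A also follows from the later and deeper result that $Y$ embeds into a space with a shrinking unconditional basis ([JZh2], [CK]; see [JZh1] for the reflexive case).

The shortest earlier route known to us is contained in §2 of Cowell and Kalton [CK], which treats real scalars. One renorms $X$ to have an asymptotic unconditionality property $(au^*)$, passes it to $Y$, and dualizes it to a property $(au)$, which is then made uniform on finite dimensional subspaces. The subsequence is chosen alternately with a sequence of finite codimensional subspaces. This controls one change of sign, and a backward induction handles the rest.

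None of those steps is needed here. Let $T$ be the quotient map, and let $P_n$ and $Q_n$ be the partial sum projections of the f.d.d. and of the given sequence. On the preimage of the span of the sequence, $TP_n-Q_nT$ tends weakly to $0$. Hence it has small convex combinations over consecutive intervals. The left endpoints of these intervals index the required subsequence.

The tool is not new. It combines Mazur's theorem with Kalton's criterion for weak convergence of compact operators [K]. Convex combinations of this kind go back in this subject to Feder [F], who treated quotients with the approximation property, and they appear in the embedding theorem of Cowell and Kalton [CK, Lemma 4.3]. Our contribution is to apply the tool to the span of the sequence, which has a basis even when $Y$ fails the approximation property, and to read the subsequence off from the intervals.

The proof also splits preimages into pieces that correspond to the terms of the subsequence. This leads quickly to the second theorem of [O].

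**Theorem B** (Odell). *Each infinite dimensional closed subspace of a quotient of the Schreier space contains an isomorph of $c_0$. That is, these quotients are $c_0$-saturated.*

Scalars may be real or complex, and unexplained terms are as in [LT]. Theorem A is proved in §1 and Theorem B in §2. Two remaining questions are recorded in §3.

## §1. The proof of Theorem A

Let $(E_n)$ be a shrinking $K$-unconditional f.d.d. of $X$, with partial sum projections $P_n$. Thus $\|P_n^*x^*-x^*\|\to0$ for each $x^*\in X^*$, and an operator which multiplies each $E_n$ by a scalar of modulus at most $1$ has norm at most $K$.

Let $T:X\to Y$ be a bounded surjection, and fix $C$ such that each $y\in Y$ has a preimage of norm at most $C\|y\|$. Since $T^*$ embeds $Y^*$ into $X^*$, the space $Y^*$ is separable.

We use two standard facts and include their proofs. For the first, compare [JR].

**Lemma 1.1.** *If $Y^*$ is separable, then each normalized weakly null sequence in $Y$ has a shrinking basic subsequence $(y_n)$. That is, the partial sum projections $Q_n$ on its closed span $W$ satisfy $\|f\circ(I-Q_n)\|_{W^*}\to0$ for all $f\in Y^*$.*

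*Proof.* By the Bessaga–Pełczyński selection principle [BP], a normalized weakly null sequence has a basic subsequence. By diagonalizing, choose such a subsequence $(y_n)$ with $\sum_n|f(y_n)|<\infty$ for all $f$ in a countable dense subset of $Y^*$. Put $b=\sup_n\|Q_n\|$. For these $f$,
$$\|f\circ(I-Q_n)\|_{W^*}\le 2b\sum_{k>n}|f(y_k)|\longrightarrow0 .$$
The general case follows by density. ∎

The second is Kalton's criterion [K] followed by Mazur's theorem.

**Lemma 1.2.** *Let $D_n:Z\to Y$ be uniformly bounded finite rank operators between Banach spaces, with $\|D_n^*f\|\to0$ for all $f\in Y^*$. Given numbers $\delta_i>0$, there are integers $1=n_1<n_2<\cdots$ and weights $\lambda_n\ge0$ such that, with $I_i=[n_i,n_{i+1})$,*
$$\sum_{n\in I_i}\lambda_n=1\quad\text{and}\quad\Big\|\sum_{n\in I_i}\lambda_nD_n\Big\|<\delta_i\qquad(i\ge1).$$

*Proof.* Let $\Omega=B_{Z^{**}}\times B_{Y^*}$, which is compact in the product of the weak\* topologies. Identify a finite rank operator $D$ with the function $(z^{**},f)\mapsto z^{**}(D^*f)$. This is a linear isometry of the finite rank operators into $C(\Omega)$. The functions $D_n$ are uniformly bounded and tend to $0$ pointwise. By the Riesz representation and dominated convergence theorems they tend to $0$ weakly. By Mazur's theorem, every tail of $(D_n)$ has convex combinations of arbitrarily small norm. Choose these one after another. ∎

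*Completion of the proof of Theorem A.* Let $(y_n)$ be normalized and weakly null in $Y$, and let $\varepsilon>0$. Pass to a subsequence as in Lemma 1.1, and put $Z=T^{-1}(W)$. Define finite rank operators from $Z$ to $Y$ by
$$D_n=TP_n-Q_nT=T(P_n-I)+(I-Q_n)T .$$
They are uniformly bounded. Since both $(E_n)$ and $(y_n)$ are shrinking, the last expression shows that $\|D_n^*f\|\to0$ for all $f\in Y^*$. Apply Lemma 1.2 with $\delta_i=\varepsilon2^{-i}/3$, and set
$$u_i=y_{n_i},\qquad R_i=\sum_{n\in I_i}\lambda_nP_n,\qquad A_i=R_i-R_{i-1}\qquad(R_0=0).$$
We show that $(u_i)$ is unconditional.

The operator $R_i$ multiplies $E_k$ by a number in $[0,1]$, which is $1$ for $k\le n_i$ and $0$ for $k\ge n_{i+1}$. For fixed $k$ these numbers therefore increase with $i$. So $A_i$ multiplies $E_k$ by a number $\alpha_i(k)\ge0$, and $\sum_i\alpha_i(k)=1$. Consequently
$$\Big\|\sum_{i\le N}\theta_iA_i\Big\|\le K\qquad\text{whenever all }|\theta_i|\le1. \tag{1.1}$$

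Let $y=\sum_ja_ju_j$ be a finite sum and let $Tx=y$. Then $x\in Z$, and $Q_ny=\sum_{j\le i}a_ju_j$ for *every* $n\in I_i$. Hence
$$\Big\|TR_ix-\sum_{j\le i}a_ju_j\Big\|=\Big\|\sum_{n\in I_i}\lambda_nD_nx\Big\|\le\delta_i\|x\| .$$
Taking differences of consecutive terms gives
$$\|TA_ix-a_iu_i\|\le\varepsilon2^{-i}\|x\|\qquad(i\ge1). \tag{1.2}$$
Now choose $x$ with $\|x\|\le C\|y\|$. If all $|\theta_i|\le1$, then (1.1) and (1.2) yield
$$\Big\|\sum_i\theta_ia_iu_i\Big\|\le K\|T\|\,\|x\|+\varepsilon\|x\|\le C\big(K\|T\|+\varepsilon\big)\Big\|\sum_ia_iu_i\Big\| .$$
Thus $(u_i)$ is unconditional. For the quotient norm we have $\|T\|\le1$, and any $C>1$ will do. Since $(u_i)$ does not depend on $C$, it is $(K+\varepsilon)$-unconditional. ∎

For use in §2 we record what has been constructed. The statement replaces [O, Proposition 1.9]. Here the pieces of a preimage depend linearly on it, although neighbouring pieces may overlap.

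**Proposition 1.3.** *Let $T:X\to Y$ be as above and let $\varepsilon>0$. For each normalized weakly null sequence in $Y$ there are an unconditional subsequence $(u_i)$, integers $0=n_0<n_1<\cdots$ and operators $A_i$ on $X$ such that:*

(a) *$A_i$ multiplies $E_k$ by a number $\alpha_i(k)\ge0$, where $\sum_i\alpha_i(k)=1$, and $\alpha_i(k)=0$ unless $n_{i-1}<k<n_{i+1}$;*

(b) *(1.2) holds whenever $Tx$ is a finite sum $\sum_ia_iu_i$.*

## §2. The proof of Theorem B

Call a finite nonempty set $H\subseteq\mathbb N$ *admissible* if $|H|\le\min H$. The Schreier space $S$ is the completion of the finitely supported sequences under
$$\|x\|=\sup\Big\{\sum_{k\in H}|x(k)|:\ H\text{ admissible}\Big\}.$$
It is well known that the unit vectors form a shrinking $1$-unconditional basis of $S$. Following [O], a *1-average* of $(y_n)$ is a vector $\lambda\sum_{n\in F}y_n$, where $\lambda>0$ and $F$ is finite and nonempty. We prove Odell's sharper form of Theorem B.

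**Theorem B′.** *In a quotient $Y$ of $S$, each normalized weakly null sequence has a block basis of 1-averages equivalent to the unit vector basis of $c_0$.*

This implies Theorem B: since $Y^*$ is separable, each infinite dimensional subspace of $Y$ contains a normalized weakly null sequence. We use the same two features of $S$ as [O].

**Lemma 2.1.** (a) *If $x\in S$ and $\|x\|\le C$, then at most $2Cm$ coordinates of $x$ exceed $1/m$ in modulus.*

(b) *Let $1\le m_1<m_2<\cdots$ be integers. Suppose that $v_j$ is supported in $(m_j,m_{j+1}]$, with $\|v_j\|\le C$ and $\|v_j\|_\infty\le1/m_j$. Then $\|\sum_jb_jv_j\|\le(C+1)\max_j|b_j|$ for all finite sums.*

*Proof.* (a) Among any $p$ such coordinates, the last $\lceil p/2\rceil$ form an admissible set. Hence $p/(2m)\le C$.

(b) Assume that $\max_j|b_j|\le1$. Let $H$ be admissible, and let $j\ge1$ be least with $\min H\le m_{j+1}$. The vectors before $v_j$ vanish on $H$. The vector $v_j$ contributes at most $C$ to the sum over $H$. The later ones together contribute at most $|H|/m_{j+1}\le1$. ∎

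*Proof of Theorem B′.* Let $T:S\to Y$ be onto, with $C$ as in §1. Apply Proposition 1.3 to the given sequence, with $\varepsilon=1$. For finite $F$ put $s(F)=\|\sum_{i\in F}u_i\|$. If $s$ is bounded, then the normalized unconditional sequence $(u_i)$ is itself equivalent to the unit vector basis of $c_0$. So assume that $s$ is unbounded.

Given an integer $m\ge1$, choose a finite set $F\subseteq(m,\infty)$ with $s(F)\ge8Cm$. Then choose $x\in S$ with
$$\|x\|\le C,\qquad Tx=s(F)^{-1}\sum_{i\in F}u_i .$$
Delete from $F$ every $i$ for which $(n_{i-1},n_{i+1})$ contains some $k$ with $|x(k)|>1/m$, and call the remaining set $G$. Each $k$ lies in at most two of these intervals. By Lemma 2.1(a), at most $4Cm$ indices are deleted. Put
$$w=s(F)^{-1}\sum_{i\in G}u_i,\qquad v=\sum_{i\in G}A_ix .$$
Then $\|w-Tx\|\le1/2$ and $\|Tx\|=1$, so $w$ is a 1-average with $1/2\le\|w\|\le3/2$. By Proposition 1.3 and the choice of $G$, the vector $v$ has finite support in $(m,\infty)$, and
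$$\|v\|\le C,\qquad\|v\|_\infty\le1/m,\qquad\|Tv-w\|\le C2^{-m}.$$

Repeat this for $m=m_1<m_2<\cdots$, choosing $m_{j+1}$ beyond the set $G$ and the support of $v$ obtained for $m_j$. We get a seminormalized block basis $(w_j)$ of 1-averages of $(u_i)$, together with vectors $(v_j)$ as in Lemma 2.1(b). Therefore
$$\Big\|\sum_jb_jw_j\Big\|\le\big((C+1)\|T\|+C\big)\max_j|b_j| .$$
The reverse inequality holds, up to a constant, for every seminormalized basic sequence. ∎

## §3. Open problems

Among the problems listed in [O], the embedding problem was solved in [JZh2] and [CK]. Leung [L] showed that a $c_0$-saturated space with an unconditional basis can have $\ell_2$ as a quotient. We recall two others from that list, to which we know no answer.

**Problem 1.** Does property (WU) pass to quotients of spaces that contain no copy of $\ell_1$?

Some restriction is necessary, because every separable Banach space is a quotient of $\ell_1$.

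**Problem 2.** Are all quotients of $C(\omega^\omega)$ $c_0$-saturated?

The argument of §1 gives (1.2) for any shrinking f.d.d., unconditional or not. What is missing for Problem 2 is a substitute for (1.1), which allowed us to discard pieces of a preimage without increasing its norm.
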